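\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumitem,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\NRP}{\mathbf{NRP}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\HK}{\mathcal{HK}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\vec{1}}
\newcommand{\cltau}[1]{\mathrm{cl}_{\tau}(#1)}
\newcommand{\Gtau}[1]{G_{#1}^{\tau\text{-}\mathrm{top}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
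\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Commutators, enveloping semigroups and regionally proximal relations of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a minimal action of an arbitrary group on a compact Hausdorff space is a system of order $d$ if and only if its enveloping semigroup is $d$-step nilpotent as an abstract group. We deduce that the algebraic description of the regionally proximal relation of order $d$, obtained by \'Alvarez and Donoso for $\Z$-actions, holds for every acting group. For abelian actions on metric spaces we remove all closures from that description: up to idempotents, each regionally proximal pair of order $d$ comes from a single commutator of length $d+1$.
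\end{abstract}

\maketitle

\section{Introduction}

Throughout, a system $(X,T)$ is an action of a discrete group $T$ by homeomorphisms of a compact Hausdorff space $X$. For minimal abelian actions, equicontinuity has two classical tests: the regionally proximal relation is trivial, and the enveloping semigroup $E(X,T)$ is an abelian group \cite{Au}. This paper is about the higher order versions of these tests.

The first test is well understood. Host, Kra and Maass \cite{HKM} defined the relations $\RP^{[d]}$ and showed that their triviality characterizes inverse limits of $d$-step nilsystems among minimal $\Z$-systems. Shao and Ye \cite{SY} proved that they are equivalence relations for minimal abelian actions. Glasner, Gutman and Ye \cite{GGY} did the same for arbitrary groups, using relations $\NRP^{[d]}$ that agree with $\RP^{[d]}$ in the abelian case. A minimal system has \emph{order $d$} when $\NRP^{[d]}$ is trivial.

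For the second test, the question is whether a minimal system has order $d$ exactly when $E(X,T)$ is a $d$-step nilpotent group. It goes back to Glasner \cite{G93}, who treated $d=2$ for certain torus extensions; see \cite{D} and \cite[Section 1.1]{QZ}. Donoso \cite{D} and Qiu and Zhao \cite{QZ} settled a variant for $\Z$-actions, in which $E(X,T)$ is assumed to be \emph{topologically} nilpotent. This assumption is a priori stronger, because commutators in $E(X,T)$ are not continuous. For other abelian groups, topological nilpotency was shown in \cite{QZ} to imply order $\infty$. The exact order is raised as a problem in \cite{AD}, already for $\Z^2$, and is described as known only for $\Z$ in \cite{A}. We answer the original question for all groups.

\begin{theorem*}[Theorem \ref{thm:A}]
Let $(X,T)$ be a minimal system, where $T$ is any group, and let $d\geq1$. Then $(X,T)$ has order $d$ if and only if $E(X,T)$ is a $d$-step nilpotent group.
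\end{theorem*}

\'Alvarez and Donoso \cite{AD} used the results of \cite{D,QZ} to describe $\RP^{[d]}$ for minimal metric $\Z$-systems:
\begin{equation}\label{eq:AD}
\RP^{[d]}(X)=\{(x,vghx):x\in X,\ v\in J(M),\ g\in\Gtau{d+1},\ h\in D\}.
\end{equation}
Here $M$ is the universal minimal system, $J(M)$ is its set of idempotents, $G$ is its Ellis group, and $D\subseteq G$ is the Ellis group of the universal distal system. The group $\Gtau{d+1}$ is obtained by alternating commutators and $\tau$-closures (see Section \ref{sec:univ}). More recently, \'Alvarez \cite{A} described $\RP^{[d]}$ for all abelian groups by a different formula, in which commutators are replaced by the derived group of a new topology on $G$ built from face transformations. We show that commutators and the classical $\tau$-topology suffice for every group, and that $\Gtau{d+1}$ can be replaced by the closure of the ordinary lower central subgroup $G_{d+1}$.

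\begin{theorem*}[Theorem \ref{thm:B}]
Let $(X,T)$ be a minimal system, where $T$ is any group, and let $d\geq1$. Then
\[
\NRP^{[d]}(X)=\{(x,vghx):x\in X,\ v\in J(M),\ g\in\cltau{G_{d+1}},\ h\in D\}.
\]
\end{theorem*}

In this generality the closure is needed (Remark \ref{rem:closure}). For abelian actions on metric spaces it is not, and $D$ can also be replaced by a subgroup $D_0$ generated algebraically by idempotents (Definition \ref{def:D0}). The following statement strengthens \eqref{eq:AD} even for $T=\Z$.

\begin{theorem*}[Theorem \ref{thm:C}]
Let $(X,T)$ be a minimal metric system with $T$ abelian, and let $d\geq1$. Then
\[
\RP^{[d]}(X)=\{(x,v[g_0,\dots,g_d]hx):x\in X,\ v\in J(M),\ g_0,\dots,g_d\in G,\ h\in D_0\}.
\]
If $X$ is distal, then $\RP^{[d]}(X)=\{(x,[p_0,\dots,p_d]x):x\in X,\ p_0,\dots,p_d\in E(X,T)\}$.
\end{theorem*}

Dynamical cubes are joint limits, whereas products in $E(X,T)$ are iterated limits. Our proofs rest on the fact that a Baire generic joint limit is an iterated limit. Two of the ingredients are borrowed. The generic continuity of orbit closures underlies the topological ergodic decomposition of \cite{G94,AG}. The cubes whose facets are related by iterated limits are the Erd\H{o}s cubes of Kra, Moreira, Richter and Robertson \cite{KMRR}; see also \cite{R} in connection with regional proximality. As in \cite{QZ}, we first obtain some bound on the order and then lower it, although both steps are carried out differently here. The second step occupies Section \ref{sec:nil} and is needed only for non-abelian $T$.

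\subsection{Applications}

\subsubsection*{Inverse limits of nilsystems}
For finitely generated $T$, the minimal metric inverse limits of $d$-step nilsystems are exactly the minimal metric systems whose enveloping semigroup is a $d$-step nilpotent group (Corollary \ref{cor:nil}).

\subsubsection*{Proximal extensions}
It is asked in \cite[Section 3]{AD} whether a minimal system on which $G$ acts as a $d$-step $\tau$-topologically nilpotent group is a proximal extension of a system of order $d$. For abelian metric systems we show that this happens precisely when proximality is transitive (Corollary \ref{cor:prox}). Doubly minimal systems show that it can fail (Proposition \ref{prop:example}).

\section{Background}

\subsection{Topological dynamical systems}
We use \cite{Au,dV} for the standard facts below. The enveloping semigroup $E=E(X,T)$ is the closure of $T$ in $X^X$, and we do not distinguish elements of $T$ from their images in $E$. The maps $p\mapsto px$, $p\mapsto pq$ and $p\mapsto tp$ are continuous on $E$ for $x\in X$, $q\in E$ and $t\in T$. The proximal relation is denoted by $\P(X)$.

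A system is distal if and only if $E$ is a group. Distality passes to products, subsystems, factors and subgroups of $T$, and orbit closures in a distal system are minimal. Suppose that $X$ is distal. The closure $\overline H\subseteq E$ of a subgroup $H\leq T$ is a subgroup, and $\overline Hx=\overline{Hx}$. If $C$ is a normal subgroup of $E$ with $E/C$ Hausdorff, then $(E/C,T)$ is a minimal distal system with enveloping group $E/C$.

We use Ellis's joint continuity theorem in the following form. A compact Hausdorff group with separately continuous multiplication is a topological group, and its separately continuous actions on compact Hausdorff spaces are jointly continuous.

\begin{lemma}\label{lem:baire}
Let $(W,T)$ be a metric system.
\begin{enumerate}[label=(\arabic*)]
\item The set $\{(w,w'):w'\in\overline{Tw}\}$ is a $G_\delta$ subset of $W\times W$.
\item There is a dense $G_\delta$ set of points $w\in W$ with the following property: if $w_n\to w$ and $t_nw_n\to w'$, where $t_n\in T$, then $w'\in\overline{Tw}$. We call such points \emph{regular} for $T$.
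\end{enumerate}
\end{lemma}

\begin{proof}
The set in (1) is $\bigcap_n\bigcup_t\{(w,w'):\dist(tw,w')<1/n\}$. For (2), let $U$ run over a countable base, and take $w$ outside the boundaries of the open sets $TU$. If $w'\in U$, then $w_n\in TU$ for large $n$. Hence $w\in\overline{TU}$, and so $w\in TU$.
\end{proof}

\subsection{Nilpotent groups and Host--Kra cube groups}
Let $L$ be a group. We put $[g,h]=g^{-1}h^{-1}gh$ and $[g_1,\dots,g_j]=[[g_1,\dots,g_{j-1}],g_j]$, with $[g_1]=g_1$. The lower central series is $L_0=L_1=L$, $L_{j+1}=[L_j,L]$ for $j\geq1$, and $L$ is $d$-step nilpotent if $L_{d+1}=\{e\}$. Modulo $L_{j+1}$, the commutators $[g_1,\dots,g_j]$ generate $L_j$ and are multiplicative in each variable. For normal subgroups $A,B,C$, the three subgroups lemma gives
\begin{equation}\label{eq:three}
[[A,B],C]\subseteq[[B,C],A]\,[[C,A],B],\qquad [A,L_j]\subseteq[A,\underbrace{L,\dots,L}_{j}].
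\end{equation}
A \emph{filtration} of $L$ is a sequence of subgroups $L=F_0=F_1\supseteq F_2\supseteq\cdots$ with $[F_i,F_j]\subseteq F_{i+j}$. Its terms are normal and $F_j\supseteq L_j$. The lower central series is a filtration.

For a set $X$ we write $X^{[k]}=X^{\{0,1\}^k}$, and $x^{[k]}$ is the constant configuration. A face of codimension $j$ of $\{0,1\}^k$ is obtained by fixing $j$ coordinates. It is a \emph{facet} if $j=1$, and it is \emph{upper} if it contains $\one=(1,\dots,1)$. For $g\in L$, the element $g^{(\alpha)}\in L^{[k]}$ equals $g$ on $\alpha$ and $e$ elsewhere. Thus
\begin{equation}\label{eq:faces}
[g^{(\alpha)},h^{(\beta)}]=[g,h]^{(\alpha\cap\beta)}.
\end{equation}
List the upper faces $\alpha_1,\dots,\alpha_{2^k}$ by nondecreasing codimension, and let $\epsilon^l$ be the least vertex of $\alpha_l$. Note that $\epsilon^l\in\alpha_m$ implies $m\leq l$. For a filtration $F_\bullet$, put
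\[
B_l=\{g^{(\alpha_l)}:g\in F_{\codim\alpha_l}\},\qquad H_l=\langle B_l,\dots,B_{2^k}\rangle,\qquad \HK^{[k]}(F_\bullet)=H_1.
\]
For the lower central series this is the Host--Kra group $\HK^{[k]}(L)$, which is also generated by the elements $g^{(\alpha)}$ with $g\in L$ and $\alpha$ a facet. The next lemma is standard; compare \cite[Chapter 6]{HK}.

\begin{lemma}\label{lem:HK}
Put $H_{2^k+1}=\{e\}$. Then $H_l=B_lH_{l+1}=H_{l+1}B_l$ for every $l$. If $\Gamma\leq L$ and $\bg\in\HK^{[k]}(F_\bullet)$ satisfies $g_\epsilon\in\Gamma$ for all $\epsilon\neq\one$, then $g_{\one}\in F_k\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:faces}, each $H_l$ is normal in $H_1$, which gives the first assertion. Write $\bg=\prod_l h_l^{(\alpha_l)}$ in increasing order of $l$, with $h_l\in F_{\codim\alpha_l}$. Evaluating at $\epsilon^1,\epsilon^2,\dots$ shows successively that $h_l\in\Gamma$ for $l<2^k$. Finally, $h_{2^k}$ lies in the normal subgroup $F_k$.
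\end{proof}

\subsection{Dynamical cubes and regionally proximal relations}
Let $(X,T)$ be minimal. The set of dynamical cubes is $\bQ^{[k]}(X)=\overline{\HK^{[k]}(T)x^{[k]}}$, which does not depend on $x\in X$. For $d\geq1$,
\[
\NRP^{[d]}(X)=\{(x,y):(x,\dots,x,y)\in\bQ^{[d+1]}(X)\},
\]
where $y$ is placed at the vertex $\one$. For abelian $T$ this relation is $\RP^{[d]}(X)$, by \cite{SY}.

\begin{theorem}[{\cite[Theorems 3.8 and 6.1, Lemma A.5]{GGY}}]\label{thm:GGY}
Let $(X,T)$ be a minimal system. Then $\NRP^{[d]}(X)$ is a closed invariant equivalence relation containing $\P(X)$. If $\pi\colon X\to Y$ is a factor map, then $\pi\times\pi(\NRP^{[d]}(X))=\NRP^{[d]}(Y)$.
\end{theorem}

In particular, systems of order $d$ are distal, and $X_d=X/\NRP^{[d]}(X)$ has order $d$.

\subsection{The universal system}\label{sec:univ}
For this material see \cite[Chapter 14]{Au} and \cite[Chapters IV and V]{dV}. The semigroup $\beta T$ acts on every system through its enveloping semigroup. Fix a minimal left ideal $M\subseteq\beta T$ and an element $u$ of the set $J(M)$ of its idempotents. Then $G=uM$ is a group with identity $u$, and $pv=p$ for all $p\in M$ and $v\in J(M)$. Every point of a minimal system is fixed by some $v\in J(M)$. If $z\in\beta T$ is an idempotent, then $x$ and $zx$ are proximal. Distinct points of $uX$ are never proximal.

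The action of $\beta T$ on the hyperspace of $M$ is written $p\circ A$, where $p\circ A=p\circ\overline A$. It is continuous in $p$, and $pA\subseteq p\circ A$. The $\tau$-topology of $G$ is given by $\cltau A=(u\circ A)\cap G$. Translations and inversion are $\tau$-homeomorphisms, so the closure of a normal subgroup is a normal subgroup. The product of two $\tau$-closed normal subgroups is $\tau$-closed. The Ellis groups $\{g\in G:gx=x\}$, for $x\in uX$ and $X$ minimal, are $\tau$-closed. Following \cite{AD}, put $\Gtau1=G$ and $\Gtau{j+1}=\cltau{[\Gtau j,G]}$.

Let $\mathcal E$ be the enveloping group of the universal minimal distal system, and let $\rho\colon\beta T\to\mathcal E$ be the canonical homomorphism. Then $\rho(G)=\mathcal E$, and the kernel of $\rho|_G$ is the $\tau$-closed normal subgroup $D$.

\section{Algebraic description of the cubes of a distal system}\label{sec:cubes}

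In this section $(X,T)$ is minimal and distal, and $E=E(X,T)$. The set $\bQ^{[k]}(E)$ is the closure of $\HK^{[k]}(T)$ in $E^{[k]}$. It is the enveloping group of the distal system $(X^{[k]},\HK^{[k]}(T))$, so it is a closed subgroup of $E^{[k]}$. Moreover, $\bQ^{[k]}(X)=\bQ^{[k]}(E)x^{[k]}$ for every $x\in X$.

\begin{definition}
We put $N_0=E$ and $N_k=N_k(X)=\{p\in E:(e,\dots,e,p)\in\bQ^{[k]}(E)\}$ for $k\geq1$.
\end{definition}

\begin{lemma}\label{lem:N}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item $N_\bullet$ is a filtration of $E$ by closed subgroups, and $p^{(\alpha)}\in\bQ^{[k]}(E)$ for every face $\alpha$ and every $p\in N_{\codim\alpha}$. Moreover, $\bQ^{[k]}(E)=\HK^{[k]}(N_\bullet)$.
\item If $\bx,\by\in\bQ^{[k]}(X)$ agree outside $\one$, then $y_{\one}\in N_kx_{\one}$. Hence $\NRP^{[d]}(X)=\{(x,px):x\in X,\ p\in N_{d+1}\}$. In particular, $X$ has order $d$ if and only if $N_{d+1}=\{e\}$, and $E/N_{d+1}$ is Hausdorff.
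\item A factor map $X\to Y$ induces a surjection $N_k(X)\to N_k(Y)$.
\item If $N_{s+1}=\{e\}$, where $s\geq1$, then $N_s$ is central in $E$. It is a compact topological group acting freely and jointly continuously on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider restriction to a face, pullback under a coordinate projection, and the symmetries of the cube. These operations are continuous and preserve the family of groups $\HK^{[k]}(T)$, so they preserve the family $\bQ^{[k]}(E)$. This gives the assertion about $p^{(\alpha)}$ and the inclusions $N_{k+1}\subseteq N_k$. Clearly $N_k$ is a closed subgroup and $N_1=E$. By \eqref{eq:faces}, $[N_i,N_j]\subseteq N_{i+j}$.

Let $\bp\in\bQ^{[k]}(E)$ be trivial at $\epsilon^1,\dots,\epsilon^{l-1}$. Restricting to the face $\{\epsilon:\epsilon\leq\epsilon^l\}$, we find that $p_{\epsilon^l}\in N_{\codim\alpha_l}$. Multiplication by $(p_{\epsilon^l}^{-1})^{(\alpha_l)}$ makes $\bp$ trivial at $\epsilon^1,\dots,\epsilon^l$. Iterating, we obtain $\bQ^{[k]}(E)=\HK^{[k]}(N_\bullet)$.

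(2) Write $\bx=\bp x^{[k]}$ and $\by=\bq x^{[k]}$ with $\bp,\bq\in\bQ^{[k]}(E)$. Apply Lemma \ref{lem:HK} to $\bp^{-1}\bq$ and the stabilizer of $x$. Since $N_k$ is normal, this gives $y_{\one}\in N_kx_{\one}$, and the formula for $\NRP^{[d]}$ follows. For the system $(E,T)$, the formula shows that the coset relation of $N_{d+1}$ is closed.

(3) The induced homomorphism $E\to E(Y,T)$ maps $\bQ^{[k]}(E)$ onto $\bQ^{[k]}(E(Y,T))$. Lift $(e,\dots,e,q)$, where $q\in N_k(Y)$, and apply Lemma \ref{lem:HK} with $\Gamma$ equal to the kernel.

(4) We have $[N_s,E]\subseteq N_{s+1}=\{e\}$. If $a\in N_s$, then $a(px)=p(ax)$ for all $p\in E$. Thus $a$ is the identity if it fixes a point. Also, $a$ is continuous, because $p\mapsto px$ is a quotient map. Ellis's theorem now applies.
\end{proof}

By (1), $\overline{T_j}\subseteq N_j$ for every $j$. On a metric space, every filtration with this property already produces all the cubes, with no closure taken.

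\begin{proposition}\label{prop:filtration}
Suppose that $X$ is metric. Let $F_\bullet$ be a filtration of $E$ with $\overline{T_j}\subseteq F_j$ for all $j$. Then, for all $k\geq1$ and $x\in X$,
\[
\bQ^{[k]}(X)\subseteq\HK^{[k]}(F_\bullet)x^{[k]}\qquad\text{and}\qquad N_kx\subseteq F_kx.
\]
\end{proposition}

\begin{proof}
Put $L=\HK^{[k]}(F_\bullet)$, and let $B_l,H_l$ be the subgroups associated with the lower central series of $T$. The hypothesis gives $\overline{B_l}\subseteq L$. We prove by downward induction on $l$ that every $H_l$-orbit closure $W\subseteq X^{[k]}$ lies in a single $L$-orbit. This is clear for $l=2^k+1$.

Let $l\leq 2^k$, and choose $\bz\in W$ regular for the action of $H_{l+1}$ on $W$. Let $\by\in W$. Since $(W,H_l)$ is minimal and $H_l=H_{l+1}B_l$, there are $\mathbf a_n\in H_{l+1}$ and $\mathbf b_n\in B_l$ with $\mathbf a_n\mathbf b_n\by\to\bz$. We may assume that $\mathbf b_n\by\to\by'$. Then $\by'\in\overline{B_l}\by\subseteq L\by$. Regularity and the induction hypothesis give $\by'\in\overline{H_{l+1}\bz}\subseteq L\bz$. Thus $\by\in L\bz$.

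The case $l=1$ is the first inclusion. For the second, let $p\in N_k$ and write $(x,\dots,x,px)=\bg x^{[k]}$ with $\bg\in L$. Lemma \ref{lem:HK}, applied to the stabilizer of $x$, gives $px\in F_kx$.
\end{proof}

For abelian $T$ we may take $F_j=E_j$, and we obtain $\RP^{[d]}(X)=\{(x,px):x\in X,\ p\in E_{d+1}\}$ for metric distal $X$. For general $T$ we obtain a first bound on the order.

\begin{corollary}\label{cor:finite}
If $X$ is metric and $E_{d+1}=\{e\}$, then $N_{d^2+1}=\{e\}$.
\end{corollary}

\begin{proof}
The groups $F_j=E_{\lceil j/d\rceil}$ form a filtration, since $\lceil i/d\rceil+\lceil j/d\rceil\geq\lceil(i+j)/d\rceil$. We have $F_j=E$ for $j\leq d$ and $\overline{T_j}=\{e\}$ for $j>d$. So Proposition \ref{prop:filtration} applies, and $F_{d^2+1}=E_{d+1}=\{e\}$.
\end{proof}

Metrizability will be removed by a countable exhaustion, in the spirit of \cite{E}.

\begin{lemma}\label{lem:metric}
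If $N_k\neq\{e\}$, then there are a subgroup $T'\leq T$ and a minimal distal metric system $(X',T')$ with $N_k(X')\neq\{e\}$, such that $E(X',T')$ is a quotient of a subgroup of $E$, and $N_l(X')$ is trivial whenever $N_l$ is.
\end{lemma}

\begin{proof}
Take $p\in N_k\setminus\{e\}$ and put $\bp=(e,\dots,e,p)$. We construct increasing countable subgroups $T^n\leq T$ and increasing countable $T^n$-invariant sets $\mathcal C^n\subseteq C(E)$. Let $T^0=\{e\}$, and let $\mathcal C^0$ consist of a function separating $e$ from $p$. Since $\bp\in\bQ^{[k]}(E)$, there is a sequence $\bt_m\in\HK^{[k]}(T)$ with $\phi(t_{m,\epsilon})\to\phi(p_\epsilon)$ for all $\phi\in\mathcal C^n$ and all $\epsilon$. Choose $T^{n+1}$ so that this sequence lies in $\HK^{[k]}(T^{n+1})$, and let $\mathcal C^{n+1}$ consist of the $T^{n+1}$-translates of $\mathcal C^n$.

Let $T'$ and $\mathcal C'$ be the unions, and let $\pi\colon E\to\mathbb R^{\mathcal C'}$ be the evaluation map. Then $X'=\pi(\overline{T'})$ is a metric factor of the minimal distal system $(\overline{T'},T')$. By construction, $(\pi(e),\dots,\pi(e),\pi(p))\in\bQ^{[k]}(X')$ and $\pi(p)\neq\pi(e)$. Thus $N_k(X')\neq\{e\}$ by Lemma \ref{lem:N}(2). The group $E(X',T')$ is a quotient of $\overline{T'}$. The last assertion follows from Lemma \ref{lem:N}(3), because the group $N_l$ of $(\overline{T'},T')$ is contained in $N_l(X)$.
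\end{proof}

\section{Systems with a nilpotent enveloping semigroup}\label{sec:nil}

We keep the notation of Section \ref{sec:cubes}. Our task is to lower the bound $d^2$ of Corollary \ref{cor:finite} to $d$. The difficulty is that elements of $T_j$ can be arbitrarily long products of commutators, so their limits need not lie in $E_j$.

\subsection{Words in the enveloping group}
Let $\Lambda$ be the free group on $a_1,\dots,a_j$. For $w\in\Lambda$ and $\bp\in E^j$, let $w(\bp)\in E$ be the value of the word $w$ at $\bp$. Word maps are not continuous, and the next two lemmas serve as a substitute.

\begin{lemma}\label{lem:words}
Suppose that $X$ is metric, fix $x\in X$, and define $f\colon E^j\to X^\Lambda$ by $f(\bp)=(w(\bp)x)_{w\in\Lambda}$. Then $f(E^j)$ is a $G_\delta$ subset of $X^\Lambda$.
\end{lemma}

\begin{proof}
Let $T$ act diagonally on $X^\Lambda$. We claim that $\xi\in f(E^j)$ if and only if $\xi_e=x$ and $(\xi_{a_lw})_w\in\overline{T\xi}$ for $l=1,\dots,j$. The conditions are clearly necessary. If they hold, choose $p_l\in E$ with $p_l\xi_w=\xi_{a_lw}$ for all $w$. Then also $p_l^{-1}\xi_w=\xi_{a_l^{-1}w}$, and induction on the length of $w$ gives $\xi_w=w(\bp)x$. Now apply Lemma \ref{lem:baire}(1).
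\end{proof}

The next proof treats polynomial maps as cube preserving maps, as in \cite[Appendix B]{GTZ}.

\begin{lemma}\label{lem:syndetic}
Suppose that $N_{s+1}=\{e\}$ for some $s$. Let $\Xi$ be a group, and let $\phi_1,\dots,\phi_n\colon\Xi\to E$ be pointwise products of constants, homomorphisms and pointwise inverses of homomorphisms. Let $V\subseteq E^n$ be open. If
\[
R=\{g\in\Xi:(\phi_1(g),\dots,\phi_n(g))\in V\}
\]
is nonempty, then $\Xi=\mathcal FR$ for some finite set $\mathcal F\subseteq\Xi$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of maps $\Xi\to E$ that send $\HK^{[k]}(\Xi)$ into $\bQ^{[k]}(E)$ for every $k$. It is a closed subgroup of $E^\Xi$. It contains the constants and the homomorphisms, hence every $\phi_i$. The group $\Xi$ acts on $\mathcal P$ by the homeomorphisms $(\sigma_g\phi)(h)=\phi(hg)$.

It suffices to show that this action is distal. Indeed, $(\phi_1,\dots,\phi_n)\in\mathcal P^n$ then has a minimal orbit closure, and $R$ is its set of visits to an open set. Finitely many translates of that open set cover the orbit closure.

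Suppose that $\phi\neq\phi'$ are proximal, so that $\sigma_{g_\lambda}\phi$ and $\sigma_{g_\lambda}\phi'$ have the same limit along some net. Let $k\geq1$ be maximal such that $\phi^{-1}\phi'$ takes values in $N_k$. Put $A=N_k/N_{k+1}$, written additively, and let $a\colon\Xi\to A$ be the nonzero map induced by $\phi^{-1}\phi'$. By Lemma \ref{lem:N}, $A$ is a compact central subgroup of $E/N_{k+1}$ acting freely and jointly continuously. Therefore
\begin{equation}\label{eq:null}
a(hg_\lambda)\to0\qquad\text{for every }h\in\Xi.
\end{equation}

Every $\mathbf b\in\bQ^{[k+1]}(E/N_{k+1})\cap A^{[k+1]}$ satisfies $\sum_\epsilon(-1)^{|\epsilon|}b_\epsilon=0$. To see this, add to $\mathbf b$ elements $b^{(\alpha)}$, with $b\in A$ and $\alpha$ an edge. These are cubes with alternating sum zero, and they allow us to make $\mathbf b$ vanish outside $\one$. The remaining coordinate lies in $N_{k+1}(E/N_{k+1})$, which is trivial.

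Put $\partial_ha(g)=a(hg)-a(g)$. Since $(h_{k+1}^{\epsilon_{k+1}}\cdots h_1^{\epsilon_1}g)_\epsilon\in\HK^{[k+1]}(\Xi)$, all derivatives of $a$ of order $k+1$ vanish. A nonzero derivative of maximal order, possibly $a$ itself, is then constant. By \eqref{eq:null} it tends to $0$ along $g_\lambda$, a contradiction.
\end{proof}

\subsection{Passing commutation relations to the closure}

\begin{proposition}\label{prop:commute}
Suppose that $X$ is metric, that $N_{s+1}=\{e\}$, and that $K=N_s$ is isomorphic to a closed subgroup of the circle. Let $i+j=s$ with $i,j\geq1$. If $E_jN_{j+1}$ is dense in $N_j$ and $[\overline{T_i},E_j]=\{e\}$, then $[\overline{T_i},N_j]=\{e\}$.
\end{proposition}

\begin{proof}
Fix $x\in X$ and put $S=E_jN_{j+1}$. This group commutes with $\overline{T_i}$, since $[N_i,N_{j+1}]=\{e\}$. By considering cluster points in $\overline{T_i}$, we obtain
\begin{equation}\label{eq:pointwise}
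t_m\in T_i,\quad t_mx\to z\quad\Longrightarrow\quad t_mqx\to qz\ \text{ for every }q\in S.
\end{equation}

\medskip\noindent\textbf{Claim.} \emph{If $t_m,t'_m\in T_i$ and the sequences $t_mx$, $t'_mx$ have the same limit, then the functions
\[
\eta_m(q)=\dist(t_mqx,t'_mqx)
\]
tend to $0$ uniformly on $N_j$.}

\medskip
The claim implies the proposition. Given $p\in\overline{T_i}$ and $q_0\in N_j$, choose $t_m\in T_i$ with $t_m(x,q_0x)\to p(x,q_0x)$. By the claim, applied to pairs of subsequences, the continuous maps $q\mapsto t_mqx$ converge uniformly on $N_j$. By \eqref{eq:pointwise}, their limit agrees with the continuous map $q\mapsto qpx$ on $S$, hence on $N_j$. Thus $pq_0x=q_0px$, and $x$ was arbitrary.

Suppose that the claim fails. Since $S$ is dense, after passing to a subsequence we have
\begin{equation}\label{eq:bad}
\inf_m\ \sup_{q\in S}\eta_m(q)>0.
\end{equation}
Fix a nonprincipal ultrafilter $\omega$ on $\N$. For $\bq=(q_m)\in N_j^\N$, put
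\[
y(\bq)=\lim_\omega t_mq_mx,\qquad y'(\bq)=\lim_\omega t'_mq_mx.
\]

\medskip\noindent\emph{Step 1. There is a homomorphism $\Phi\colon N_j^\N\to K$, trivial on $N_{j+1}^\N$, such that $y'(\bq)=\Phi(\bq)y(\bq)$.}

In $\{0,1\}^s$, take upper faces $\alpha,\gamma$ of codimensions $j,i$ defined by disjoint sets of coordinates. By Lemma \ref{lem:N}(1), the points
\[
t_m^{[s]}\,q_m^{(\alpha)}x^{[s]}\qquad\text{and}\qquad t_m^{[s]}\,(t_m^{-1}t'_m)^{(\gamma)}\,q_m^{(\alpha)}x^{[s]}
\]
are cubes. Their limits along $\omega$ agree outside $\one$, where they equal $y(\bq)$ and $y'(\bq)$. Lemma \ref{lem:N}(2) and (4) give a unique $\Phi(\bq)\in K$ as required. If $\bq\in N_{j+1}^\N$, the same argument in dimension $s+1$ gives $\Phi(\bq)=e$.

Now put $k=2j+i$. In $\{0,1\}^k$, take upper faces $\alpha,\beta,\gamma$ of codimensions $j,j,i$ defined by disjoint sets of coordinates. For $\bq,\br\in N_j^\N$, consider the cubes
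\[
\by=\lim_\omega t_m^{[k]}\,q_m^{(\alpha)}r_m^{(\beta)}x^{[k]},\qquad
\by'=\lim_\omega t_m^{[k]}\,(t_m^{-1}t'_m)^{(\gamma)}\,q_m^{(\alpha)}r_m^{(\beta)}x^{[k]}.
\]
The faces $\alpha\cap\gamma$ and $\beta\cap\gamma$ have codimension $s$. So $\Phi(\bq)^{(\alpha\cap\gamma)}\Phi(\br)^{(\beta\cap\gamma)}\by$ is a cube, and it agrees with $\by'$ outside $\one$. Since $k>s$, the two also agree at $\one$. This says that $\Phi(\bq)\Phi(\br)=\Phi(\bq\br)$, and completes Step 1.

\medskip
Choose a neighborhood $O$ of $e$ in $K$ that contains no nontrivial subgroup. The action of $K$ is free and jointly continuous, so by compactness there is $\kappa>0$ such that $\dist(y,ay)\leq\kappa$ implies $a\in O$, for all $y\in X$ and $a\in K$. Consequently,
\begin{equation}\label{eq:small}
\lim_\omega\eta_m(q_m)\leq\kappa\ \Longrightarrow\ \Phi(\bq)\in O,\qquad\quad
\lim_\omega\eta_m(q_m)=0\ \Longleftrightarrow\ \Phi(\bq)=e.
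\end{equation}
Note also that $\Phi(\bq)$ depends only on the terms indexed by any given set in $\omega$.

\medskip\noindent\emph{Step 2. Let $c=[a_1,\dots,a_j]\in\Lambda$. Then $\Phi((c(\bp_m))_m)=e$ for every sequence $(\bp_m)$ in $E^j$.}

We argue by induction on the number $r$ of entries of $\bp_m$ that are allowed to depend on $m$. The case $r=0$ follows from \eqref{eq:pointwise}. Let $r\geq1$. Fix a set $I$ of $r$ indices and fix the entries outside $I$. Let $\Sigma\subseteq E^j$ be the resulting set of tuples, which we identify with the group $E^I$.

With $f$ as in Lemma \ref{lem:words}, the space $Z=\overline{f(\Sigma)}\cap f(E^j)$ is Polish, and $f(\Sigma)$ is dense in it. The functions $\xi\mapsto\dist(t_m\xi_c,t'_m\xi_c)$ are continuous on $Z$. They tend to $0$ at every point of $Z$ by \eqref{eq:pointwise}, because $\xi_c\in E_jx$ for every $\xi\in f(E^j)$. By Baire's theorem, there are $n\in\N$ and a basic open set $U\subseteq X^\Lambda$ such that $R=\Sigma\cap f^{-1}(U)$ is nonempty and
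\[
\eta_m(c(\bp))\leq\kappa\qquad\text{for all }m\geq n\text{ and }\bp\in R.
\]
By Lemma \ref{lem:syndetic}, $E^I=\mathcal FR$ for some finite set $\mathcal F$.

Let $(\bp_m)$ be a sequence in $\Sigma$. There is one $\bg\in\mathcal F$ such that $\bp_m=\bg\bp'_m$, with $\bp'_m\in R$, for all $m$ in a set belonging to $\omega$. Modulo $N_{j+1}$, the element $c(\bp_m)$ is the product of $c(\bp'_m)$ and $2^r-1$ commutators in which fewer than $r$ entries depend on $m$. The induction hypothesis, Step 1 and \eqref{eq:small} give $\Phi((c(\bp_m))_m)\in O$.

Replace one variable entry by its $l$-th power. The same conclusion for the new sequence shows that $\Phi((c(\bp_m))_m)^l\in O$ for every $l\in\Z$. Hence $\Phi((c(\bp_m))_m)=e$.

\medskip\noindent\emph{Step 3. The homomorphism $\Phi$ is trivial on $S^\N$.}

Otherwise $\Phi(S^\N)$ is not contained in $O$. By \eqref{eq:small}, and because $\Phi$ is trivial on $N_{j+1}^\N$, we then have
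\[
\sup_{N_{j+1}}\eta_m\leq\kappa<\sup_S\eta_m
\]
for all $m$ in a set $\Omega\in\omega$. The group $S/N_{j+1}$ is abelian and generated by the values of $c$. For $m\in\Omega$, choose an element of $S$ at which $\eta_m>\kappa$, and adjoin to $N_{j+1}$, one at a time, finitely many commutators needed to express it. We find a group $C_m$ with $N_{j+1}\leq C_m\leq S$ and a value $c_m$ of $c$ such that
\[
\sup_{C_m}\eta_m\leq\kappa<\sup_{\langle c_m\rangle C_m}\eta_m.
\]
For $m\notin\Omega$, put $C_m=N_{j+1}$ and $c_m=e$.

The subgroup $\Phi(\prod_mC_m)$ lies in $O$, so it is trivial. Modulo $N_{j+1}$, every power of $c_m$ is a value of $c$, so $\Phi$ is trivial on $\prod_m\langle c_m\rangle$ by Step 2. Hence $\Phi$ is trivial on $\prod_m\langle c_m\rangle C_m$. By \eqref{eq:small}, this contradicts the inequality $\sup_{\langle c_m\rangle C_m}\eta_m>\kappa$ on $\Omega$.

\medskip
Finally, Step 3 and \eqref{eq:small} contradict \eqref{eq:bad}. This proves the claim.
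\end{proof}

\subsection{Characterization of systems of order $d$}

\begin{proposition}\label{prop:lower}
Let $s\geq1$. If a minimal distal system satisfies $N_{s+1}=\{e\}$ and $E_s=\{e\}$, then $N_s=\{e\}$.
\end{proposition}

\begin{proof}
We use induction on $s$, for all groups and all systems at once. For $s=1$ we have $N_1=E_1$. Let $s\geq2$, and suppose that $X$ is a counterexample. By Lemma \ref{lem:metric}, we may assume that $X$ is metric. Let $\chi$ be a nontrivial character of the compact abelian group $N_s$. By Lemma \ref{lem:N}(3) and (4), the factor $X/\ker\chi$ is again a counterexample. So we may assume that $N_s$ is a nontrivial closed subgroup of the circle.

We first check that $E_jN_{j+1}$ is dense in $N_j$ for $1\leq j<s$. Let $C$ be the closure of the image of $E_j$ in the compact central subgroup $N_j/N_{j+1}$ of $E/N_{j+1}$. The induction hypothesis applies to the system $(E/N_{j+1})/C$, and Lemma \ref{lem:N}(3) gives $C=N_j/N_{j+1}$. The closure of $E_jN_{j+1}$ in $E$ is compact, is invariant under right multiplication by $N_{j+1}$, and maps onto $C$. Hence it equals $N_j$.

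Since $[E,E_{s-1}]=E_s=\{e\}$, Proposition \ref{prop:commute} with $i=1$ gives $[E,N_{s-1}]=\{e\}$. For $1\leq i<s$, it then follows from \eqref{eq:three} that $[N_i,E_{s-i}]\subseteq[N_{s-1},E]=\{e\}$. Another application of Proposition \ref{prop:commute} gives
\begin{equation}\label{eq:TiN}
[\overline{T_i},N_{s-i}]=\{e\}\qquad(1\leq i<s).
\end{equation}

Put $F_0=E$ and $F_i=\{e\}$ for $i\geq s$. For $1\leq i<s$, let $F_i$ be the centralizer of $N_{s-i}$ in $N_i$. These are normal subgroups of $E$. By \eqref{eq:TiN} and $T_s\subseteq E_s$, we have $\overline{T_i}\subseteq F_i$ for all $i$; in particular $F_1=E$. The sequence is decreasing, since $F_{i+1}\subseteq N_{i+1}\subseteq F_i$.

Let $1\leq a,b<s$. If $a+b\geq s$, then $F_b\subseteq N_{s-a}$, and so $[F_a,F_b]=\{e\}$. If $a+b<s$, then \eqref{eq:three} gives
\[
[[F_a,F_b],N_{s-a-b}]\subseteq[N_{s-a},F_a]\,[N_{s-b},F_b]=\{e\},
\]
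and so $[F_a,F_b]\subseteq F_{a+b}$. Thus $F_\bullet$ is a filtration. By Proposition \ref{prop:filtration}, $N_sx\subseteq F_sx=\{x\}$ for every $x$, a contradiction.
\end{proof}

Put $E_1^{\mathrm{top}}=E$, and let $E_{j+1}^{\mathrm{top}}$ be the smallest closed subgroup containing $[E_j^{\mathrm{top}},E]$. The group $E$ is \emph{$d$-step topologically nilpotent} if $E_{d+1}^{\mathrm{top}}=\{e\}$.

\begin{theorem}\label{thm:A}
Let $(X,T)$ be a minimal system, where $T$ is any group, and let $d\geq1$. The following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $(X,T)$ has order $d$;
\item $E(X,T)$ is a $d$-step topologically nilpotent group;
\item $E(X,T)$ is a $d$-step nilpotent group.
\end{enumerate}
\end{theorem}

\begin{proof}
Each condition implies that $X$ is distal. By Lemma \ref{lem:N}(1) we have $E_j\subseteq E_j^{\mathrm{top}}\subseteq N_j$, so (1) implies (2) and (2) implies (3).

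Assume (3), and suppose that $N_{d+1}\neq\{e\}$. By Lemma \ref{lem:metric}, we may assume that $X$ is metric. By Corollary \ref{cor:finite}, there is a largest $s$ with $N_s\neq\{e\}$. Then $s\geq d+1$, so $E_s=\{e\}$. This contradicts Proposition \ref{prop:lower}.
\end{proof}

\section{Regionally proximal relations of minimal systems}

\subsection{Arbitrary groups}

\begin{theorem}\label{thm:B}
For every group $T$ and every $d\geq1$,
\[
\cltau{G_{d+1}}\,D=\Gtau{d+1}D=G\cap\rho^{-1}(N_{d+1}(\mathcal E)).
\]
For every minimal system $(X,T)$,
\[
\NRP^{[d]}(X)=\{(x,vghx):x\in X,\ v\in J(M),\ g\in\cltau{G_{d+1}},\ h\in D\}.
\]
\end{theorem}

\begin{proof}
Put $\mathcal N_k=G\cap\rho^{-1}(N_k(\mathcal E))$. This is the Ellis group of $\mathcal E/N_k(\mathcal E)$, so it is $\tau$-closed. It contains $D$, and $[\mathcal N_k,G]\subseteq\mathcal N_{k+1}$. Hence the $\tau$-closed normal subgroup $L=\cltau{G_{d+1}}D$ satisfies
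\[
L\subseteq\Gtau{d+1}D\subseteq\mathcal N_{d+1}.
\]

We check that $\mathcal E/\rho(L)$ is Hausdorff. Its coset relation is $\{(\rho(p),\rho(pl)):p\in M,\ l\in L\}$. Suppose that $p_\lambda\to p$ and $p_\lambda l_\lambda\to p'$ in $M$, with $l_\lambda\in L$. Then $p'\in p\circ L$. Choose $q\in G$ with $qp=u$, namely $q=(up)^{-1}$. We get $qp'\in(u\circ L)\cap G=L$, and so $\rho(p')\in\rho(p)\rho(L)$. Thus the relation is closed.

The enveloping group of the minimal system $\mathcal E/\rho(L)$ is isomorphic to $G/L$, which is $d$-step nilpotent. By Theorem \ref{thm:A} and Lemma \ref{lem:N}, $N_{d+1}(\mathcal E)\subseteq\rho(L)$. Therefore $\mathcal N_{d+1}=L$.

Let $X$ be minimal. The idempotents and the elements of $\mathcal N_{d+1}$ act trivially on $X_d$. Hence $(x,vlx)\in\NRP^{[d]}(X)$ for all $v\in J(M)$ and $l\in L$.

Conversely, let $(x,y)\in\NRP^{[d]}(X)$ and fix $x_0\in X$. By Theorem \ref{thm:GGY}, there is $(p,q)\in\NRP^{[d]}(M)$ with $px_0=x$ and $qx_0=y$. Then $(\rho(p),\rho(q))\in\NRP^{[d]}(\mathcal E)$. By Lemma \ref{lem:N}(2), the element $l=uq(up)^{-1}$ belongs to $\mathcal N_{d+1}=L$. We have $lx=lupx_0=uy$. Choosing $v\in J(M)$ with $vy=y$, we obtain $y=vuy=vlx$.
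\end{proof}

\begin{remark}\label{rem:closure}
The closure cannot be omitted, even for equicontinuous metric systems. Let $P_n$ be the free $2$-step nilpotent group of exponent $3$ on $n$ generators. Its commutator subgroup has $3^{n(n-1)/2}$ elements, of which at most $3^{2n}$ are commutators. So one of them is not a product of fewer than $(n-1)/4$ commutators. It follows that the commutator subgroup of $P=\prod_nP_n$ is not closed. Let $T=P$ act on the compact group $X=P$ by translations. The class of $e$ under $\NRP^{[1]}$ contains $\overline{[P,P]}$, whereas the formula with $G_2$ in place of its closure gives only $[P,P]$.
\end{remark}

\subsection{Abelian groups}

\begin{definition}\label{def:D0}
Let $D_0$ be the normal subgroup of $G$ generated by the elements $uzu$, where $z$ runs over the idempotents in the minimal left ideals of $\beta T$.
\end{definition}

No closure is taken in this definition. It is closely related to the little structure group of an Ellis semigroup; see \cite{Ke}. Idempotents act trivially on distal systems, so $D_0\subseteq D$.

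For a minimal system $X$, the group $G/D_0$ acts on the set of $D_0$-orbits in $uX$. For $p\in\beta T$ and $x\in X$, write $\bar p=upuD_0$ and $\bar x=D_0ux$.

\begin{lemma}\label{lem:bar}
For all $p\in\beta T$ and $x\in X$, we have $\overline{px}=\bar p\,\bar x$.
\end{lemma}

\begin{proof}
Choose $v\in J(M)$ with $vx=x$, and put $g=upv\in G$. Then $upx=gux$. The element $z=vg^{-1}up$ lies in the minimal left ideal $Mp$, and $z^2=vg^{-1}(upv)g^{-1}up=z$. Hence $g^{-1}upu=uzu\in D_0$, that is, $gD_0=\bar p$.
\end{proof}

\begin{theorem}\label{thm:C}
Let $(X,T)$ be a minimal metric system with $T$ abelian, and let $d\geq1$. Then
\[
\RP^{[d]}(X)=\{(x,v[g_0,\dots,g_d]hx):x\in X,\ v\in J(M),\ g_0,\dots,g_d\in G,\ h\in D_0\}.
\]
If $X$ is distal, then $\RP^{[d]}(X)=\{(x,[p_0,\dots,p_d]x):x\in X,\ p_0,\dots,p_d\in E(X,T)\}$.
\end{theorem}

\begin{proof}
The right-hand side is contained in $\RP^{[d]}(X)$ by Theorem \ref{thm:B}. For the converse, let $(x,y)\in\RP^{[d]}(X)$. By symmetry, $\bz=(y,\dots,y,x)\in\bQ^{[d+1]}(X)$.

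Let $T$ act diagonally on $W=\bQ^{[d]}(X)$. Call $\bw\in W$ an \emph{Erd\H{o}s cube} if, for each $l=1,\dots,d$, some $p_l\in\beta T$ maps the restriction of $\bw$ to the facet $\{\epsilon_l=0\}$ to its restriction to $\{\epsilon_l=1\}$. By Lemma \ref{lem:baire}(1), these cubes form a $G_\delta$ set. Since $T$ is abelian, this set contains the dense set $\HK^{[d]}(T)y^{[d]}$. We can therefore fix an Erd\H{o}s cube $\bw$ that is regular for $T$, together with $p_1,\dots,p_d$.

Choose $\bt_n\in\HK^{[d]}(T)$ with $\bt_ny^{[d]}\to\bw$, and let $q\in\beta T$ be a cluster point of the coordinates $t_{n,\one}$. The cubes $(\bt_n,\bt_n)\bz$ have a cluster point $(\bw,\bw')\in\bQ^{[d+1]}(X)$ with
\[
w'_\epsilon=w_\epsilon\quad(\epsilon\neq\one),\qquad w_{\one}=qy,\qquad w'_{\one}=qx.
\]
Again because $T$ is abelian, $\bQ^{[d+1]}(X)$ is the closure of $\{(\bx,t^{[d]}\bx):\bx\in W,\ t\in T\}$. By regularity, some $p\in\beta T$ maps $\bw$ to $\bw'$.

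We now apply Lemma \ref{lem:bar} and compute in $G/D_0$. Define
\[
c_d=\bar p,\quad x_d=\bar q\,\bar x,\quad y_d=\bar q\,\bar y,
\]
and, for $m=d,\dots,1$,
\[
c_{m-1}=[c_m,\bar p_m],\quad x_{m-1}=\bar p_m^{-1}x_m,\quad y_{m-1}=\bar p_m^{-1}y_m.
\]
Then $y_m=\bar w_{(1,\dots,1,0,\dots,0)}$, with $m$ ones. It is convenient to start the recursion from $\bar p^{-1}$ instead of $\bar p$, so from now on $c_d=\bar p^{-1}$. We claim that
\begin{equation}\label{eq:descent}
c_mx_m=y_m,\qquad c_m\bar w_{(\epsilon,0,\dots,0)}=\bar w_{(\epsilon,0,\dots,0)}\quad\text{for }\epsilon\in\{0,1\}^m\setminus\{\one\}.
\end{equation}
This holds for $m=d$. Assume it for some $m\geq1$, and recall that $c_{m-1}=c_m^{-1}\bar p_m^{-1}c_m\bar p_m$. If $\epsilon\in\{0,1\}^{m-1}\setminus\{\one\}$, then $c_m$ fixes both $\bar w_{(\epsilon,0,0,\dots,0)}$ and its image $\bar w_{(\epsilon,1,0,\dots,0)}$ under $\bar p_m$. Hence $c_{m-1}$ fixes the former. Also $c_m$ fixes $y_{m-1}$, so
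\[
c_{m-1}x_{m-1}=c_m^{-1}\bar p_m^{-1}c_mx_m=c_m^{-1}y_{m-1}=y_{m-1}.
\]
This proves \eqref{eq:descent}.

For $m=0$ we get $c_0b\bar x=b\bar y$, where $b=\bar p_1^{-1}\cdots\bar p_d^{-1}\bar q$ and $c_0=[\bar p^{-1},\bar p_d,\dots,\bar p_1]$. The conjugate $b^{-1}c_0b$ is the class of a commutator $[g_0,\dots,g_d]$ in $G$. Since $D_0$ is normal, $uy=[g_0,\dots,g_d]hx$ for some $h\in D_0$. Choosing $v\in J(M)$ with $vy=y$ gives the first formula.

If $X$ is distal, then $v$ and $h$ act trivially and $G$ maps onto $E(X,T)$. This gives the second formula.
\end{proof}

\section{Applications}

\subsection{Inverse limits of nilsystems}
A $d$-step nilsystem is an action on $L/\Gamma$ through a homomorphism $T\to L$, where $L$ is a $d$-step nilpotent Lie group and $\Gamma$ is a discrete cocompact subgroup. Minimal $d$-step nilsystems have order $d$ \cite[Theorem 7.3]{GGY}, and hence so do their inverse limits. Conversely, if $T$ is finitely generated, a minimal metric system of order $d$ is such an inverse limit \cite[Theorem 1.4]{GMV}. Theorem \ref{thm:A} therefore gives the following.

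\begin{corollary}\label{cor:nil}
Let $T$ be finitely generated. A minimal metric system $(X,T)$ is an inverse limit of $d$-step nilsystems if and only if $E(X,T)$ is a $d$-step nilpotent group.
\end{corollary}

\subsection{Proximal extensions of systems of order $d$}

\begin{corollary}\label{cor:prox}
Let $(X,T)$ be a minimal metric system with $T$ abelian. Then $X$ is a proximal extension of a system of order $d$ if and only if $\P(X)$ is transitive and $G_{d+1}$ acts trivially on $uX$.
\end{corollary}

\begin{proof}
If $X$ is such an extension, then $\P(X)=\RP^{[d]}(X)$, which is transitive. For $g\in G_{d+1}$ and $x\in uX$, the points $x,gx\in uX$ are then proximal, hence equal.

Conversely, assume the two conditions. For $x\in uX$ and an idempotent $z$, the pairs $(x,zx)$ and $(zx,uzx)$ are proximal. By transitivity, the points $x,uzux\in uX$ are proximal, hence equal. Thus $D_0$ acts trivially on $uX$. By Theorem \ref{thm:C}, every pair in $\RP^{[d]}(X)$ has the form $(x,vx)$ with $v\in J(M)$. So $X\to X_d$ is proximal.
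\end{proof}

The transitivity assumption cannot be dropped. A minimal $\Z$-system $(X,S)$ is \emph{doubly minimal} if $(x,y)$ has a dense orbit under $S\times S$ whenever $y$ is not in the orbit of $x$. Infinite doubly minimal metric systems exist \cite{Ki,W}.

\begin{proposition}\label{prop:example}
Let $(X,S)$ be an infinite doubly minimal metric system. Then $\Gtau{2}$ acts trivially on $uX$, but $X$ is not a proximal extension of a distal system.
\end{proposition}

\begin{proof}
If $x,y\in uX$, then $(x,y)$ has a minimal orbit closure. Since $X\times X$ is not minimal, $y$ lies in the orbit of $x$. So $uX$ is a single orbit. Every $g\in G$ commutes with $S$, and therefore acts on $uX$ as a power of $S$. The kernel of this action contains $G_2$. It is an intersection of Ellis groups, hence $\tau$-closed, so it contains $\Gtau2$.

The system $X\times X$ is transitive. If $Y$ is a distal factor of $X$, then $Y\times Y$ is transitive and distal, hence minimal, and $Y$ is a point. On the other hand, $x$ and $Sx$ are not proximal, because $S$ has no fixed point.
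\end{proof}

Since $\Gtau{d+1}\subseteq\Gtau2$, this answers the question in \cite[Section 3]{AD} negatively for every $d\geq1$. It also shows that the factor $h$ cannot be deleted from the formulas of Theorems \ref{thm:B} and \ref{thm:C}.

\end{document}
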